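\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\Re{{\sf Re}\,}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\UC}{\mathbb T}
\newcommand{\id}{{\sf id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Lloc}{L^1_{\rm loc}}
\newcommand{\Step}[2]{\medskip\noindent{\bf Step~#1.} {\it #2}\par\smallskip\noindent\ignorespaces}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Boundary regular fixed points: a short proof]{A short proof of the characterization of boundary regular fixed points in Loewner theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci, Contreras, D\'iaz-Madrigal and Gumenyuk described the boundary regular fixed points of an evolution family by means of its Herglotz vector field and its Loewner chains. We give a short proof of their theorem in full generality. The part on vector fields is deduced from Julia's inequality and Lebesgue's theorem on monotone functions. The part on Loewner chains is deduced from Hurwitz's theorem and one length--area estimate.
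\end{abstract}

\maketitle

\section{Introduction}

The parametric method of Loewner, Kufarev and Pommerenke (see \cite[Chapter~6]{Pommerenke}) studies univalent functions by letting them evolve in time. In the general form given to it in \cite{BCM1,RMIA}, no point of the unit disc $\D$ is required to stay fixed. One deals with an evolution family $(\varphi_{s,t})$ of self-maps of $\D$, a Herglotz vector field $G$ which generates it, and a Loewner chain $(f_t)$ of univalent functions. They are linked by
\begin{equation}\label{basic}
\frac{\partial\varphi_{s,t}(z)}{\partial t}=G(\varphi_{s,t}(z),t),\qquad f_s=f_t\circ\varphi_{s,t}.
\end{equation}
The definitions are recalled in Section~\ref{prelim}. It is natural to ask how a common boundary fixed point of the maps $\varphi_{s,t}$ can be recognized from $G$ or from $(f_t)$.

To state the answer, fix $\sigma\in\UC:=\partial\D$. A holomorphic function $f:\D\to\C$ is {\sl conformal} at $\sigma$ if the angular limits
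\[
f(\sigma):=\angle\lim_{z\to\sigma}f(z),\qquad f'(\sigma):=\angle\lim_{z\to\sigma}\frac{f(z)-f(\sigma)}{z-\sigma}
\]
exist in $\C$ and $f'(\sigma)\ne0$. If moreover $f(\D)\subset\D$ and $f(\sigma)=\sigma$, then $\sigma$ is a {\sl boundary regular fixed point} of $f$. When this happens for all $\varphi_{s,t}$, one calls $\Lambda(t):=-\log|\varphi_{0,t}'(\sigma)|$ the {\sl spectral function}. Finally, $\sigma$ is a {\sl boundary regular null point} of $G(\cdot,t)$ if $G'(\sigma,t):=\angle\lim_{z\to\sigma}G(z,t)/(z-\sigma)$ exists in $\C$.

The following theorem is due to Bracci, Contreras, D\'iaz-Madrigal and Gumenyuk \cite[Theorem~1.1]{BCDG}.

\begin{theorem}\label{main}
Consider an evolution family $(\varphi_{s,t})$ of order $d\in[1,+\infty]$ with Herglotz vector field $G$, and a point $\sigma\in\UC$. Then {\rm(A)} and {\rm(B)} below are equivalent.
\begin{itemize}
\item[(A)] Every $\varphi_{s,t}$, $0\le s\le t$, has a boundary regular fixed point at $\sigma$.
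\item[(B)] The field $G$ has the following properties:
\begin{itemize}
\item[(B.1)] $\sigma$ is a boundary regular null point of $G(\cdot,t)$ for a.e.\ $t\ge0$;
\item[(B.2)] $G'(\sigma,\cdot)\in\Lloc([0,+\infty))$.
\end{itemize}
\end{itemize}
When they hold,
\begin{equation}\label{formula}
\Lambda(t)=-\int_0^tG'(\sigma,s)\,ds,\qquad t\ge0.
\end{equation}
Suppose in addition that $(f_t)$ is a Loewner chain associated with $(\varphi_{s,t})$ and that $f_{t_0}$ is conformal at $\sigma$ for some $t_0\ge0$. Then a third equivalent condition is:
\begin{itemize}
\item[(C)] For all $s\ge0$,
\begin{itemize}
\item[(C.1)] $f_s$ is conformal at $\sigma$;
\item[(C.2)] $f_s(\sigma)=f_{t_0}(\sigma)$;
\item[(C.3)] $\limsup_{t\to s^+}\big|\arg\big(f_t'(\sigma)/f_s'(\sigma)\big)\big|<\pi$.
\end{itemize}
\end{itemize}
Under {\rm(C)}, the function $t\mapsto f_t'(\sigma)$ has constant argument and is locally absolutely continuous on $[0,+\infty)$.
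\end{theorem}

For one-parameter semigroups, the equivalence of (A) and (B) goes back to \cite{ES,CDP2}. The case of a common Denjoy--Wolff point is in \cite{BCM1}, and families with an additional interior fixed point are studied in \cite{Gor}. Later papers such as \cite{Gum,GHP} quote the general result from \cite{BCDG}, and we know of no other proof of the whole statement.

In \cite{BCDG}, the implication (A)$\Rightarrow$(B) is obtained from a more general theorem on moving contact points, which we do not reprove. Even for a fixed point, that argument needs a product formula for semigroups, the autonomous case of the theorem, and a growth estimate for generators, which justifies a passage to the boundary under the integral sign. The equivalence with (C) relies there on isogonality, on the correspondence of accessible boundary points, on the Lehto--Virtanen theorem for normal functions, and on the theorem on Koebe arcs.

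None of these tools is needed below. We work in the half-plane, where both $e^{\Lambda(t)}$ and $-G'(\sigma,t)$ are infima over interior points. Julia's inequality then says that $\Lambda$ differs from the logarithm of the real part of any trajectory by a monotone function. Lebesgue's theorem turns this into an upper bound for $\Lambda$, and the bound coincides with the obvious lower bound. For (C), we rescale at the boundary point, so that conformality becomes locally uniform convergence to a linear map. Hurwitz's theorem then determines everything up to a sign, and a length--area estimate settles the sign.

Section~\ref{rescaling} contains two lemmas on rescaling, and the theorem is proved in Section~\ref{proof}. In Section~\ref{remarks} we indicate which ingredients are shared with \cite{BCDG}.

\section{Preliminaries}\label{prelim}

\subsection{Angular derivatives in the half-plane}
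Let $\UH:=\{w:\Re w>0\}$. For a map $h:\UH\to\C\cup\{\infty\}$ we put
\[
h'(\infty):=\angle\lim_{w\to\infty}\frac{h(w)}{w},
\]
the limit being taken in each sector $|\arg w|\le\theta<\pi/2$. The phrase ``$h'(\infty)$ exists'' will always mean that this limit exists and is finite. For holomorphic $h:\UH\to\C$ we also put
\[
m(h):=\inf_{w\in\UH}\frac{\Re h(w)}{\Re w}\in[-\infty,+\infty).
\]

\begin{theorem}[Julia--Wolff--Carath\'eodory]\label{JWC}
If $h:\UH\to\C$ is holomorphic and $m(h)>-\infty$, then $h'(\infty)$ exists and equals $m(h)$.
\end{theorem}

This is usually stated for $\Re h\ge0$, see, {\it e.g.}, \cite[\S26]{Valiron}. The form above follows by considering $h(w)-m(h)w$.

\subsection{Semigroups and infinitesimal generators}
A holomorphic function $V$ on $\D$ or $\UH$ is an {\sl infinitesimal generator} if the equation $\dot w=V(w)$ defines a semigroup $(\psi_\tau)_{\tau\ge0}$ of holomorphic self-maps of that domain. For generators, Theorem~\ref{JWC} has a converse. This is known (see \cite{ES,CDP2} and \cite[Theorem~0.4]{BCD}), but we include a proof.

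\begin{lemma}\label{generator}
Let $V$ be an infinitesimal generator in $\UH$. Then $V'(\infty)$ exists if and only if $m(V)>-\infty$, and in that case $V'(\infty)=m(V)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{JWC}, it suffices to show that $m(V)>-\infty$ if $\beta:=V'(\infty)$ exists. By the Schwarz--Pick lemma, the quantity $\Re w\,\Re\zeta/|w+\overline\zeta|^2$ does not decrease when $w,\zeta\in\UH$ are replaced by $\psi_\tau(w),\psi_\tau(\zeta)$. Taking the logarithmic derivative at $\tau=0$, we get
\[
\frac{\Re V(w)}{\Re w}+\frac{\Re V(\zeta)}{\Re\zeta}\ge2\,\Re\frac{V(w)+\overline{V(\zeta)}}{w+\overline\zeta}.
\]
Letting $\zeta\to+\infty$ along the real axis gives $\Re V(w)/\Re w\ge\Re\beta$.
\end{proof}

\subsection{Evolution families and Loewner chains}
An {\sl evolution family of order $d$} is a family $(\varphi_{s,t})_{0\le s\le t}$ of holomorphic self-maps of $\D$ such that:
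\begin{itemize}
\item[EF1.] $\varphi_{s,s}=\id$;
\item[EF2.] $\varphi_{s,t}=\varphi_{r,t}\circ\varphi_{s,r}$ for $s\le r\le t$;
\item[EF3.] given $z\in\D$ and $T>0$, there is $k\in L^d([0,T])$ with $|\varphi_{s,t}(z)-\varphi_{s,r}(z)|\le\int_r^tk$ for $0\le s\le r\le t\le T$.
\end{itemize}
In particular, $t\mapsto\varphi_{s,t}(z)$ is locally absolutely continuous, and $\varphi_{r,t}(z)\to z$ as $r\to t^-$.

The {\sl Herglotz vector field} $G:\D\times[0,+\infty)\to\C$ of the family is provided by \cite[Theorem~1.1]{BCM1}. We use only its defining properties: $G$ is holomorphic in $z$ and measurable in $t$; $G(\cdot,t)$ is an infinitesimal generator for a.e.\ $t$; and, for each $z$ and $s$, the differential equation in \eqref{basic} holds for a.e.\ $t\ge s$.

A {\sl Loewner chain associated with} $(\varphi_{s,t})$ is a family of univalent functions $f_t:\D\to\C$, $t\ge0$, such that $f_s=f_t\circ\varphi_{s,t}$ for $s\le t$ and $t\mapsto f_t$ is locally absolutely continuous, uniformly on compact subsets of $\D$; see \cite{RMIA}. Of the latter condition we need only the continuity of $t\mapsto f_t$ for locally uniform convergence.

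\section{Rescaling at a boundary point}\label{rescaling}

Given a sequence $R_n\to+\infty$ and a map $h$ defined in $\UH$, write $h_n(w):=h(R_nw)/R_n$. By the definition of an angular limit, $h'(\infty)=a$ if and only if
\[
h_n(w_n)\to aw\quad\text{whenever $R_n\to+\infty$ and $w_n\to w$ in $\UH$.}
\]
For holomorphic $h$, this means that $h_n\to a\cdot\id$ locally uniformly. If in addition $a\neq0$, then Hurwitz's theorem, applied to $h_n-\zeta_n$, gives:
\begin{itemize}
\item[(H)] if $w\in\UH$ and $\zeta_n\to aw$, then there are points $w_n\to w$ such that $h_n(w_n)=\zeta_n$ for all large $n$.
\end{itemize}
From this we obtain the classical chain rule for angular derivatives together with two converses.

\begin{lemma}\label{chain}
Let $\Phi:\UH\to\UH$ be holomorphic, let $c:=\Phi'(\infty)\ge0$, and let $F:\UH\to\C\cup\{\infty\}$.
\begin{itemize}
\item[(i)] Suppose $c>0$. If one of $F'(\infty)$ and $(F\circ\Phi)'(\infty)$ exists, then so does the other, and $(F\circ\Phi)'(\infty)=c\,F'(\infty)$.
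\item[(ii)] Suppose $F$ is holomorphic and univalent, and both derivatives exist and are non-zero. Then $k:=(F\circ\Phi)'(\infty)/F'(\infty)$ is either a negative real number or equal to $c$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R_n\to+\infty$, and note that $(F\circ\Phi)_n=F_n\circ\Phi_n$.

(i) If $F'(\infty)=a$ and $w_n\to w\in\UH$, then $\Phi_n(w_n)\to cw\in\UH$, so $F_n(\Phi_n(w_n))\to acw$. Conversely, let $(F\circ\Phi)'(\infty)=ac$ and $\zeta_n\to\zeta\in\UH$. By (H), $\zeta_n=\Phi_n(w_n)$ for large $n$, with $w_n\to\zeta/c$. Hence $F_n(\zeta_n)=(F\circ\Phi)_n(w_n)\to a\zeta$.

(ii) If $k$ is not a negative real number, we can choose $w\in\UH$ with $kw\in\UH$. We have $F_n(\Phi_n(w))\to F'(\infty)\,kw$. By (H) and the injectivity of $F_n$, it follows that $\Phi_n(w)\to kw$. Since also $\Phi_n(w)\to cw$, we get $k=c$.
\end{proof}

The next lemma is a variant of the length--area argument behind Wolff's lemma, {\it cf.}\ \cite[\S2.2]{P2}. Let $S_\rho:=\{w\in\UH:|w|=\rho\}$ and $A:=\bigcup_{1\le\rho\le2}S_\rho$.

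\begin{lemma}\label{area}
Let $g_n:\UH\to\C$ be univalent functions converging to $\id$ locally uniformly. If each of the sets $\gamma_n\subset\UH$ meets $S_\rho$ for all $\rho\in[1,2]$, then $\dist(g_n(\gamma_n),A)\to0$.
\end{lemma}

\begin{proof}
Otherwise, passing to a subsequence, we may assume that $\dist(g_n(\gamma_n),A)\ge2\delta>0$ for all $n$. Put
\[
U:=\{\zeta\in\C:\delta<\dist(\zeta,A)<2\delta\},\qquad E_n:=A\cap g_n^{-1}(U).
\]
Each point of $A$ lies in only finitely many $E_n$, so $\area E_n\to0$ by bounded convergence.

For large $n$ we have $|g_n(\rho)-\rho|<\delta$ for all $\rho\in[1,2]$. Each curve $g_n(S_\rho)$ then contains a point at distance less than $\delta$ from $A$ and a point at distance at least $2\delta$. Its part in $U$ therefore has length
\[
\int_{S_\rho\cap E_n}|g_n'(w)|\,|dw|\ge\delta.
\]
Integrating over $\rho\in[1,2]$, and using the Cauchy--Schwarz inequality and univalence, we obtain
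\[
\delta^2\le\Big(\iint_{E_n}|g_n'|\Big)^2\le\area E_n\iint_{E_n}|g_n'|^2\le\area E_n\cdot\area U\to0,
\]
a contradiction.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

We pass to $\UH$ by the Cayley map $w=C(z):=(\sigma+z)/(\sigma-z)$, under which angular approach to $\sigma$ corresponds to angular approach to $\infty$. Set
\[
\Phi_{s,t}:=C\circ\varphi_{s,t}\circ C^{-1},\qquad V(w,t):=C'(z)G(z,t).
\]
Then $\Phi_{s,t}$ and $V$ satisfy the differential equation in \eqref{basic}, and $V(\cdot,t)$ is an infinitesimal generator in $\UH$ for a.e.\ $t$. Since $w+1=2\sigma/(\sigma-z)$, we have
\[
\frac{\Phi_{s,t}(w)+1}{w+1}=\frac{z-\sigma}{\varphi_{s,t}(z)-\sigma},\qquad
\frac{V(w,t)}{w+1}=-\frac{G(z,t)}{z-\sigma}.
\]
By the first identity and Theorem~\ref{JWC}, condition (A) says that $\Phi_{s,t}'(\infty)>0$ for all $s\le t$, and in that case $\Lambda(t)=\log\Phi_{0,t}'(\infty)$.

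Fix a countable dense set $Q\subset\UH$. The function
\[
b(t):=m(V(\cdot,t))=\inf_{w\in Q}\frac{\Re V(w,t)}{\Re w}\in[-\infty,+\infty)
\]
is measurable. By the second identity and Lemma~\ref{generator}, condition (B) says that $b\in\Lloc$, and in that case $b=-G'(\sigma,\cdot)$ a.e.

Finally, for $r\ge0$ and $w\in\UH$, the function $u_{r,w}(t):=\log\Re\Phi_{r,t}(w)$ is locally absolutely continuous on $[r,+\infty)$, with
\begin{equation}\label{uprime}
u_{r,w}'(t)=\frac{\Re V(\Phi_{r,t}(w),t)}{\Re\Phi_{r,t}(w)}\ge b(t)\qquad\text{for a.e. }t\ge r.
\end{equation}

\Step1{{\rm(B)} implies {\rm(A)}.}
Integrate \eqref{uprime} with $r=s$ over $[s,t]$ and take the infimum over $w\in\UH$. By Theorem~\ref{JWC},
\begin{equation}\label{lower}
\Phi_{s,t}'(\infty)=m(\Phi_{s,t})\ge\exp\int_s^tb>0.
\end{equation}

\Step2{{\rm(A)} implies {\rm(B)} and \eqref{formula}.}
By EF2 and Lemma~\ref{chain}(i), $m(\Phi_{s,t})=\Phi_{s,t}'(\infty)=e^{\Lambda(t)-\Lambda(s)}$. Testing this infimum at the point $\Phi_{r,s}(w)$, we get
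\[
\Lambda(t)-\Lambda(s)\le u_{r,w}(t)-u_{r,w}(s),\qquad r\le s\le t.
\]
In other words, $u_{r,w}-\Lambda$ is non-decreasing on $[r,+\infty)$.

By Lebesgue's theorem, a non-decreasing function $M$ on $[0,+\infty)$ is differentiable a.e., and $0\le\int_0^tM'\le M(t)-M(0)$. Apply this to $M:=u_{0,1}-\Lambda$. Since $u_{0,1}$ is locally absolutely continuous and $\Lambda(0)=0$, we find that $\Lambda'$ exists a.e., belongs to $\Lloc$, and satisfies
\begin{equation}\label{upper}
\Lambda(t)\le\int_0^t\Lambda'.
\end{equation}
Moreover, for every $t>0$ outside a single null set, monotonicity and \eqref{uprime} give
\[
\Lambda'(t)\le\frac{\Re V(\Phi_{r,t}(w),t)}{\Re\Phi_{r,t}(w)}\qquad\text{for all rational $r\in[0,t)$ and all $w\in Q$.}
\]
Let $r\to t^-$, so that $\Phi_{r,t}(w)\to w$, and then take the infimum over $w\in Q$. This yields $\Lambda'(t)\le b(t)$.

Thus $\Lambda'\le b\le u_{0,1}'$ a.e. Hence $b\in\Lloc$, which is (B). Now \eqref{upper} and \eqref{lower} give
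\[
\Lambda(t)\le\int_0^t\Lambda'\le\int_0^tb\le\Lambda(t),
\]
which is \eqref{formula}.

\medskip
We turn to the Loewner chain. Let $p:=f_{t_0}(\sigma)$ and
\[
F_t(w):=\frac{2\sigma}{p-f_t(z)},\qquad\text{so that}\qquad\frac{F_t(w)}{w+1}=\frac{z-\sigma}{f_t(z)-p}.
\]
The maps $F_t$ are meromorphic and injective in $\UH$, and $F_s=F_t\circ\Phi_{s,t}$. The function $f_t$ is conformal at $\sigma$ with $f_t(\sigma)=p$ if and only if $a_t:=F_t'(\infty)$ exists and is non-zero, and then $a_t=1/f_t'(\sigma)$. By hypothesis, this is the case for $t=t_0$.

\Step3{{\rm(A)} implies {\rm(C)} and the last assertion of the theorem.}
Apply Lemma~\ref{chain}(i) first to $F_0=F_{t_0}\circ\Phi_{0,t_0}$ and then to $F_0=F_t\circ\Phi_{0,t}$. It shows that $a_t$ exists for every $t$ and that $a_t=e^{-\Lambda(t)}a_0\ne0$. So (C.1) and (C.2) hold, and
\[
f_t'(\sigma)=e^{\Lambda(t)}f_0'(\sigma).
\]
In view of \eqref{formula}, this function has constant argument and is locally absolutely continuous. In particular, (C.3) holds.

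\Step4{{\rm(C)} implies {\rm(A)}.}
By (C.1) and (C.2), all $a_t$ exist and are non-zero. Also $p\notin f_t(\D)$, since otherwise $r\sigma=f_t^{-1}(f_t(r\sigma))$ would tend to $f_t^{-1}(p)\in\D$ as $r\to1^-$. Hence $F_t$ is holomorphic, and it depends continuously on $t$ for locally uniform convergence. By Lemma~\ref{chain}(ii), whenever $s\le t$,
\begin{equation}\label{dichotomy}
\text{either}\quad a_s/a_t<0\qquad\text{or}\quad\Phi_{s,t}'(\infty)=a_s/a_t>0.
\end{equation}
It therefore suffices to prove that the real number $a_0/a_t$ is positive for every $t$.

Suppose not, and let $T:=\inf\{t\ge0:a_0/a_t<0\}$. By (C.3) with $s=T$, the sign of $a_0/a_t$ is constant on some interval $[T,T+\varepsilon)$. Consequently
\[
a_0/a_T<0,\qquad T>0,\qquad\Phi_{0,t}'(\infty)>0\quad\text{for }0\le t<T.
\]

As $n\to\infty$, we have $F_T(nw)/(na_T)\to w$ locally uniformly. Take compact sets $K_n$ exhausting $\UH$. By continuity in $t$, we can choose $t_n\in[0,T)$ with $|F_{t_n}(nw)-F_T(nw)|\le1$ for $w\in K_n$. Then the univalent functions
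\[
g_n(w):=\frac{F_{t_n}(nw)}{na_T}
\]
also converge to $\id$ locally uniformly.

Consider the curves $\gamma_n:=\{\Phi_{0,t_n}(x)/n:x\ge1\}\subset\UH$. Their initial points tend to $0$, because $t\mapsto\Phi_{0,t}(1)$ is bounded on $[0,T]$. Each of them goes to $\infty$, because $\Phi_{0,t_n}'(\infty)>0$. So for large $n$ the curve $\gamma_n$ meets every $S_\rho$, $1\le\rho\le2$, and Lemma~\ref{area} gives $\dist(g_n(\gamma_n),A)\to0$.

On the other hand, $F_{t_n}\circ\Phi_{0,t_n}=F_0$, and therefore
\[
g_n(\gamma_n)=\tfrac1n\,\Gamma,\qquad\text{where }\ \Gamma:=\{F_0(x)/a_T:x\ge1\}.
\]
Since $F_0(x)/(a_Tx)\to a_0/a_T<0$ as $x\to+\infty$, the curve $\Gamma$ lies in the union of a bounded set and the sector $\Sigma:=\{\zeta:|\arg(-\zeta)|\le\pi/4\}$. Thus, for large $n$, the set $g_n(\gamma_n)$ is contained in $\{|\zeta|\le1/2\}\cup\Sigma$, whose distance from $A$ is $1/2$. This contradiction completes the proof of the theorem.\qed

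\section{Remarks on the proof}\label{remarks}

\begin{remark}
Step~1 is a half-plane version of the argument for (B)$\Rightarrow$(A) in \cite{BCDG}. That paper also uses Julia's inequality at one point to show that $\Lambda$ has locally bounded variation, and it reaches the inequality $G'(\sigma,t)\le-\Lambda'(t)$ through the product formula. The absolute continuity of $\Lambda$ is then proved by a separate limiting argument. In Step~2, Julia's inequality is used along all trajectories, which gives $\Lambda'\le b$ directly. The one-sided bound \eqref{upper} then makes the limiting argument unnecessary.
\end{remark}

\begin{remark}
The alternative \eqref{dichotomy} and the idea of looking at the first bad time $T$ also occur in \cite[Section~4]{BCDG}. There the alternative comes from isogonality, accessible boundary points and normal functions, and the time $T$ is handled by proving that $t\mapsto\varphi_{s,t}(\sigma)$ is continuous. Here these two tasks are performed by Lemma~\ref{chain}(ii) and Lemma~\ref{area}, respectively.
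\end{remark}

\begin{remark}
Condition (C.3) enters only once, to prevent $a_0/a_t$ from changing sign immediately after $T$. Such a change can really occur under (C.1) and (C.2) alone, as the last example in \cite[Section~6]{BCDG} shows.
\end{remark}

\end{document}
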